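\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\KS}{\Delta_{\rm KS}}
\newcommand{\pth}{\mathrm{path}}

\begin{document}

\title{Broadcasting with Random Matrices, by Matching Two Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efthymiou and Zampetakis determined the {\em reconstruction threshold} for spin-glasses with i.i.d.\ couplings on the $\Delta$-ary tree and on the Galton--Watson tree. We give a short, self-contained proof in which both directions come from one observation: a random sign with mean $\theta$ has the same first two moments as a Bernoulli$(\theta^2)$ variable divided by $\theta$. Substituting one for the other turns estimators of the root spin into functions of a bond percolation, and the Cauchy--Schwarz inequality does the rest. We need no recursion for Gibbs marginals and no information inequality. The proof also covers the critical case, and offspring distributions of infinite variance.
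\end{abstract}

\maketitle

\section{Introduction}

A {\em spin-glass} is a spin system whose interactions are random in both strength and sign. Fix an inverse temperature $\beta>0$ and a distribution $\phi$ on $\mathbb{R}$. Given a finite tree $T=(V,E)$ with root $r$, draw independent couplings $\{J_e\}_{e\in E}$ from $\phi$, and give each $\sigma\in\{\pm1\}^V$ the probability
\begin{equation}\label{eq:gibbs}
\mu(\sigma)\propto\exp\Big(\beta\sum_{\{u,w\}\in E}{\bf 1}\{\sigma(u)=\sigma(w)\}\cdot J_{\{u,w\}}\Big)\enspace.
\end{equation}
For standard Gaussian couplings this is the {\em Edwards--Anderson model}. The reconstruction problem asks whether the spins far from the root retain information about $\sigma(r)$. Efthymiou and Zampetakis~\cite{EZ} found the threshold for every $\beta$ and $\phi$. The purpose of this note is to prove their theorem by a simpler method.

\subsection{Broadcasting and the Kesten--Stigum bound}
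One can sample from $\mu$ by {\em broadcasting}. The root takes a uniform spin, and along each edge $e$ the child copies the spin of its parent with probability $(1+\theta_e)/2$, and takes the opposite spin otherwise, where
\[
\theta_e=\frac{\exp(\beta J_e)-1}{\exp(\beta J_e)+1}\in(-1,1)\enspace.
\]
When all $\theta_e$ equal $\theta$, the $\Delta$-ary tree has reconstruction exactly if $\Delta\theta^2>1$. Sufficiency goes back to Kesten and Stigum~\cite{KS}. Necessity, the harder part, is due to Bleher, Ruiz and Zagrebnov~\cite{BRZ}, and it has been reproved many times, e.g.\ see \cite{Ioffe,EKPS}.

The shortest proofs of necessity that we know are of two kinds. The first kind analyses the Bayes recursion for the posterior at the root. Borgs, Chayes, Mossel and Roch~\cite{BCMR} compute how the magnetisation changes when an edge is added or two trees are merged, bound the resulting rational function by a polynomial, and iterate using change-of-measure identities. Pemantle and Peres~\cite{PP}, and Formentin and K\"ulske~\cite{FK}, instead prove contraction for an expected log-likelihood ratio. The second kind bounds information by a percolation probability, following Evans and Schulman~\cite{ES}. Polyanskiy and Wu~\cite{PW} do this by an induction on the edges, which takes the strong data processing inequality as input. Abbe and Boix-Adser\`a~\cite{AB} use interpolation.

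In each case, sufficiency needs a different argument, usually the variance computation for a weighted majority from \cite{EKPS}. Gu, Roozbehani and Polyanskiy~\cite{GRP} treat both directions by one method, which rests on comparison theorems for the less-noisy order on channels.

\subsection{Random broadcasting matrices}
With random couplings, each edge has its own random transition matrix. For an infinite tree, we apply \eqref{eq:gibbs} to the vertices within distance $h$ of the root. Let $\Lambda$ be the set of vertices at distance exactly $h$, let $\mu_h^{\pm}$ be the law of $\sigma(\Lambda)$ given $\sigma(r)=\pm1$, and put
\[
D_h=\|\mu_h^+-\mu_h^-\|_{\rm TV}=\frac12\sum_{\tau\in\{\pm1\}^\Lambda}|\mu_h^+(\tau)-\mu_h^-(\tau)|\enspace,
\]
with $D_h=0$ when $\Lambda$ is empty.

\begin{definition}
We have {\em reconstruction} if $\limsup_{h\to\infty}\E[D_h]>0$, and {\em non-reconstruction} otherwise. The expectation is over the couplings, and over the tree if it is random.
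\end{definition}

In \cite{EZ}, non-reconstruction is proved with influence bounds and a down-up coupling, and reconstruction with an estimator called the {\em flip-majority vote}. We keep this estimator, and derive both directions from Lemma~\ref{lem:match} below.

\section{Results}

The threshold depends on $\beta$ and $\phi$ only through
\[
\lambda=\E[\theta_e^2]\in[0,1)\enspace,\qquad \KS=1/\lambda\in(1,\infty]\enspace.
\]

\begin{theorem}\label{thm:regular}
For any $\beta>0$, any distribution $\phi$ on $\mathbb{R}$, and any integer $\Delta\ge1$, the distribution $\mu$ on the $\Delta$-ary tree has reconstruction if and only if $\Delta>\KS$.
\end{theorem}

This is \cite[Theorem 2.1]{EZ}, together with the case $\Delta=\KS$.

\subsection{The Galton--Watson tree}
Theorem~\ref{thm:regular} is the case of deterministic offspring in the next result, so one proof serves for both.

\begin{theorem}\label{thm:gw}
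Let $\zeta$ be a distribution on $\mathbb{Z}_{\ge0}$ with mean $d\in(0,\infty)$. For any $\beta>0$ and any distribution $\phi$ on $\mathbb{R}$, the distribution $\mu$ on the Galton--Watson tree with offspring distribution $\zeta$ has reconstruction if and only if $d>\KS$.
\end{theorem}

This contains \cite[Theorem 2.4]{EZ}, which assumes that $d\ne\KS$ and that $\zeta$ has a finite second moment.

\subsection{The Edwards--Anderson model}
Taking $\phi$ to be standard Gaussian gives \cite[Corollaries 2.2 and 2.5]{EZ}. That paper also deduces the threshold on the random graph $G(n,d/n)$, by combining the Galton--Watson result with \cite{CEJKK,GT}. We do not revisit that deduction.

\subsubsection*{Notation}
We write $\pth(r,v)$ for the set of edges between $r$ and $v$. The brackets $\av{\cdot}$ denote expectation with the tree and the couplings held fixed, whereas $\E$ and $\Pr$ refer to all the randomness. A polynomial is {\em multilinear} if it has degree at most one in each variable. Every real function on $\{\pm1\}^E$ agrees there with exactly one multilinear polynomial.

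\section{Approach}

Open each edge $e$ independently with probability $\theta_e^2$, and let $Z_h$ count the vertices of $\Lambda$ joined to $r$ by an open path. For a fixed tree and fixed couplings, we show that
\begin{equation}\label{eq:overview}
D_h^2\le\av{{\bf 1}\{Z_h>0\}}\qquad\text{and}\qquad \av{Z_h}^2\le D_h\cdot\av{Z_h^2}\enspace.
\end{equation}
Once the tree and the couplings are averaged out, $(Z_h)$ is an ordinary branching process with mean offspring $d\lambda$. Hence the threshold is at $d\lambda=1$.

To prove \eqref{eq:overview}, we write an estimator of the root spin as a multilinear polynomial in the edge signs $\sigma(u)\sigma(w)$, and evaluate it at the rescaled percolation variables. Its mean and second moment do not change.

\subsection*{Non-reconstruction}
The optimal estimator becomes a random variable that vanishes when $Z_h=0$. Its second moment is at most one, so its mean is small whenever $Z_h>0$ is unlikely.

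\subsection*{Reconstruction}
The flip-majority vote becomes $Z_h$ itself, so there are no spin correlations to compute.

\medskip

The inequalities \eqref{eq:overview} are not new. The first is a form of the information-percolation bound \cite{AB,PW}. The second is the weighted-majority bound of \cite{EKPS,EZ}, and its link with percolation is implicit in \cite{EKPS}, where the conductances are those of Lyons~\cite{Lyons}. Exchanging variables with matching moments in a multilinear polynomial is also a standard device, e.g.\ see \cite{MOO}. What we have not found in earlier work is the use of this exchange to prove non-reconstruction, and thereby to obtain both bounds from one identity.

\section{Edge Signs and Percolation}\label{sec:signs}

Fix a finite tree $T=(V,E)$ of height at most $h$, and fix the couplings. Sample $\sigma$ from $\mu$ conditional on $\sigma(r)=+1$, and for $e=\{u,w\}$ let $\eta_e=\sigma(u)\sigma(w)$. The map $\sigma\mapsto\eta$ is a bijection onto $\{\pm1\}^E$, with inverse
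\begin{equation}\label{eq:path}
\sigma(v)=\prod_{e\in\pth(r,v)}\eta_e\enspace.
\end{equation}
The weight \eqref{eq:gibbs} factorises over the edges, so the signs $\eta_e$ are independent, with means $\theta_e$. Also, $\mu_h^-(\tau)=\mu_h^+(-\tau)$ by symmetry. Hence, if $g:\{\pm1\}^\Lambda\to\mathbb{R}$ is {\em odd}, i.e., $g(-\tau)=-g(\tau)$, then
\begin{equation}\label{eq:odd}
\av{g(\sigma(\Lambda))}=\sum_\tau g(\tau)\,\frac{\mu_h^+(\tau)-\mu_h^-(\tau)}{2}\enspace,\qquad
\av{g(\sigma(\Lambda))^2}=\sum_\tau g(\tau)^2\,\frac{\mu_h^+(\tau)+\mu_h^-(\tau)}{2}\enspace.
\end{equation}

Let $\omega_e$ be independent Bernoulli$(\theta_e^2)$ variables, and call $e$ {\em open} if $\omega_e=1$. Both sides of the inequalities in Propositions~\ref{prop:upper} and~\ref{prop:lower} below are continuous in the couplings. In proving them we may therefore assume that every $\theta_e$ is non-zero, and define
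\[
\xi_e=\omega_e/\theta_e\enspace.
\]

\begin{lemma}\label{lem:match}
Every multilinear polynomial $f$ on $\mathbb{R}^E$ satisfies
\[
\av{f(\eta)}=\av{f(\xi)}\qquad\text{and}\qquad\av{f(\eta)^2}=\av{f(\xi)^2}\enspace.
\]
\end{lemma}

\begin{proof}
Each of $\eta$ and $\xi$ has independent coordinates, with $\av{\eta_e}=\theta_e=\av{\xi_e}$ and $\av{\eta_e^2}=1=\av{\xi_e^2}$. Every monomial of $f$ or $f^2$ has degree at most two in each variable, so it has the same mean at $\eta$ as at $\xi$.
\end{proof}

\section{Theorem \ref{thm:gw} - Proof of Non-reconstruction}

We use the following bound for fixed couplings.

\begin{proposition}\label{prop:upper}
In the setting of Section~\ref{sec:signs}, we have $D_h^2\le\av{{\bf 1}\{Z_h>0\}}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gw} - Non-reconstruction]
The couplings are i.i.d., so given only the tree, the edges are open independently with probability $\lambda$. Thus $(Z_h)_{h\ge0}$ is a Galton--Watson process with offspring $\mathrm{Bin}(N,\lambda)$, where $N\sim\zeta$. Averaging Proposition~\ref{prop:upper} gives
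\[
(\E[D_h])^2\le\E[D_h^2]\le\Pr[Z_h>0]\le\E[Z_h]=(d\lambda)^h\enspace,
\]
which tends to zero if $d<\KS$.

For the additional case $d=\KS$, recall that a Galton--Watson process with mean offspring one dies out almost surely, provided that $\Pr[Z_1=0]>0$ \cite[Chapter I]{AN}. This condition holds because $\lambda<1$, so again $\Pr[Z_h>0]\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Let $g=\mathrm{sgn}(\mu_h^+-\mu_h^-)$, where $\mathrm{sgn}(0)=0$. This function is odd, and $|g|\le1$. Using \eqref{eq:path}, write $g(\sigma(\Lambda))=f(\eta)$ with $f$ multilinear. By \eqref{eq:odd} and Lemma~\ref{lem:match},
\[
\av{f(\xi)}=D_h\qquad\text{and}\qquad\av{f(\xi)^2}\le1\enspace.
\]

We claim that $f(\xi)=0$ whenever $Z_h=0$. Fix such a percolation configuration, and let $K$ be the set of edges with exactly one endpoint in the open cluster of $r$. For $x\in\mathbb{R}^E$, let $x^K$ be $x$ with the coordinates in $K$ negated. Each path from $r$ to $\Lambda$ contains exactly one edge of $K$, namely its first closed edge. So, by \eqref{eq:path}, negating the signs on $K$ negates every spin in $\Lambda$. Since $g$ is odd,
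\[
f(x^K)=-f(x)
\]
for all $x\in\{\pm1\}^E$. Both sides are multilinear, so this holds for all $x\in\mathbb{R}^E$. But the edges of $K$ are closed, so $\xi$ is zero on $K$, and $\xi^K=\xi$. Therefore $f(\xi)=-f(\xi)$, which proves the claim.

The Cauchy--Schwarz inequality now gives
\[
D_h^2=\av{f(\xi)\cdot{\bf 1}\{Z_h>0\}}^2\le\av{f(\xi)^2}\cdot\av{{\bf 1}\{Z_h>0\}}\le\av{{\bf 1}\{Z_h>0\}}\enspace,
\]
as required. \qed

\section{Theorem \ref{thm:gw} - Proof of Reconstruction}

We state the second bound in \eqref{eq:overview} for a subset of $\Lambda$. The only purpose of the subset is to allow infinite variance. Under the hypotheses of \cite{EZ}, one can take $U=\Lambda$ and $k=\infty$ in what follows.

\begin{proposition}\label{prop:lower}
In the setting of Section~\ref{sec:signs}, let $U\subseteq\Lambda$, and let $Y_h$ count the vertices of $U$ joined to $r$ by an open path. Then $\av{Y_h}^2\le D_h\cdot\av{Y_h^2}$.
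\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gw} - Reconstruction]
Suppose that $d\lambda>1$. For $N\sim\zeta$, choose an integer $k$ such that $m=\lambda\cdot\E[\min\{N,k\}]>1$. Let $U$ consist of the vertices of $\Lambda$ reached from $r$ by always moving to one of the first $k$ children. Then $(Y_h)_{h\ge0}$ is a Galton--Watson process with offspring $\mathrm{Bin}(\min\{N,k\},\lambda)$, of mean $m$ and finite variance $s^2$. Conditioning on the previous generation gives $\E[Y_h]=m^h$ and $\E[Y_{h+1}^2]=m^2\,\E[Y_h^2]+s^2m^h$, so
\[
\frac{\E[Y_h^2]}{(\E[Y_h])^2}=1+s^2\sum_{j=0}^{h-1}m^{-j-2}\le 1+\frac{s^2}{m(m-1)}=:C\enspace.
\]
By Proposition~\ref{prop:lower} and the Cauchy--Schwarz inequality,
\[
(\E[Y_h])^2\le\Big(\E\Big[\sqrt{D_h\cdot\av{Y_h^2}}\Big]\Big)^2\le\E[D_h]\cdot\E[Y_h^2]\enspace.
\]
Hence $\E[D_h]\ge1/C>0$ for every $h$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
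Consider the flip-majority vote on $U$, and the corresponding multilinear polynomial:
\[
g(\tau)=\sum_{v\in U}\tau(v)\prod_{e\in\pth(r,v)}\theta_e\enspace,\qquad
f(x)=\sum_{v\in U}\ \prod_{e\in\pth(r,v)}\theta_e x_e\enspace.
\]
The function $g$ is odd, $f(\eta)=g(\sigma(\Lambda))$ by \eqref{eq:path}, and $f(\xi)=Y_h$ because $\theta_e\xi_e=\omega_e$. By Lemma~\ref{lem:match}, the two sums in \eqref{eq:odd} therefore equal $\av{Y_h}$ and $\av{Y_h^2}$. The Cauchy--Schwarz inequality, applied to the first of them, yields
\[
\av{Y_h}^2\le\Big(\sum_\tau\frac{|\mu_h^+(\tau)-\mu_h^-(\tau)|}{2}\Big)\Big(\sum_\tau g(\tau)^2\,\frac{|\mu_h^+(\tau)-\mu_h^-(\tau)|}{2}\Big)\le D_h\cdot\av{Y_h^2}\enspace,
\]
where the last step uses $|\mu_h^+-\mu_h^-|\le\mu_h^++\mu_h^-$. \qed

\end{document}
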